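# A short proof that the derived category of a curve has dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov proved that the bounded derived category of a smooth projective curve has Rouquier dimension one. We deduce this from one observation: a ghost map between sheaves factors through a trivial bundle. The proof uses no stability theory, and no sheaf is cut into pieces and reassembled. It also gives a generator consisting of three line bundles instead of Orlov's four. Two line bundles do not suffice in general.

## 1. Introduction

For an object $G$ of a triangulated category, let $\langle G\rangle_1$ consist of the direct summands of finite sums of shifts of $G$. Let $\langle G\rangle_{n+1}$ consist of the direct summands of objects $T$ that fit in a triangle $E\to T\to E'\to E[1]$ with $E\in\langle G\rangle_n$ and $E'\in\langle G\rangle_1$. The *dimension* of the category [Ro] is the least $d$ such that $\langle G\rangle_{d+1}$ is the whole category for some $G$.

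Let $C$ be a smooth projective curve of genus $g\ge1$ over an arbitrary field $k$, with canonical bundle $\omega$. Replacing $k$ by $H^0(\mathcal O_C)$, we take $C$ to be geometrically connected. All sheaves are coherent.

**Theorem.** *Let $L$ be any line bundle on $C$ of degree at least $8g$, and put*
$$G=L^{-1}\oplus\mathcal O\oplus L .$$
*Then $\mathbf D^b(\operatorname{coh}C)=\langle G\rangle_2$, and $\dim\mathbf D^b(\operatorname{coh}C)=1$.*

### Previous results

The equality $\dim\mathbf D^b(\operatorname{coh}C)=1$ is due to Orlov [Or, Theorem 6]. He proved it with the generator $L^{-1}\oplus\mathcal O\oplus L\oplus L^2$, under the same bound on $\deg L$. Oppermann [Op] treated elliptic curves, with explicit generators and a minimality statement.

In arbitrary genus, Orlov's argument is the only one I know of. Bhaduri, Goldberg and Robotis [BGR] adapt it to orbifold curves, and Pirozhkov [Pi] uses the four-term generator to bound other generation times. Olander [Ol] gave a short argument with ghost maps for regular quasi-projective schemes. In the projective case it uses infinitely many powers of an ample bundle, and he notes that reducing to finitely many is the difficult part.

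### What is new

Orlov's proof has five steps:

1. treat torsion sheaves separately;
2. cut a vector bundle in two along its Harder–Narasimhan filtration;
3. construct a presentation of the positive part;
4. construct a copresentation of the negative part by dualizing;
5. lift the extension class, glue the two complexes, and identify the cohomology of the resulting cone.

Here steps 1, 2, 4 and 5 disappear. From step 3 we keep only an estimate for a kernel bundle, by Castelnuovo's pencil trick, which we reprove in a few lines.

The new idea is to put the positivity conditions on a *morphism* rather than on a sheaf. A sheaf can have very positive and very negative parts at once, which is why Orlov has to cut it. A ghost map satisfies the required vanishing conditions by definition, whatever its source and target. This gives the factorization statement of Proposition 2, and the theorem follows from it formally. To my knowledge this proof is new, as is the three-term generator for $g\ge2$.

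Two further ingredients are classical, and we include their proofs. The exact sequence in Lemma 1 comes from Beilinson's resolution of the diagonal of $\mathbb P^1$ [Be]. The passage from ghosts to generation is the standard converse of the ghost lemma; see [Ch] and [BFK, §2].

### Standard facts

Besides basic sheaf cohomology, we use three textbook facts.

* **(F1)** For sheaves $X,Y$ we have $\operatorname{Ext}^i(X,Y)=0$ when $i\ge2$. Hence $H^1$ is right exact, and each object of $\mathbf D^b(\operatorname{coh}C)$ is the direct sum of its shifted cohomology sheaves.
* **(F2)** Serre duality: for a vector bundle $U$ and a sheaf $X$, there is an isomorphism $\operatorname{Ext}^1(X,U)\cong\operatorname{Hom}(U,X\otimes\omega)^*$, natural in $X$. For $U=\omega$, it says that a morphism $X\to\omega[1]$ is determined by the map $H^0(X)\to H^1(\omega)$ that it induces.
* **(F3)** A line bundle of degree at least $2g$ is globally generated and has $H^1=0$.

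For a morphism $f$, we write $H^i(f)$ for the induced map on $H^i(C,-)$.

## 2. Factoring through a trivial bundle

In this section $k$ is algebraically closed. Fix a line bundle $\mathcal O(1)$ of degree $2g$. By (F3) it has two sections with no common zero. They define a finite map $\pi\colon C\to\mathbb P^1$ and, for every sheaf $Z$, an exact sequence
$$0\to Z(-1)\to Z^{\oplus2}\to Z(1)\to0.\tag{1}$$

**Lemma 1.** *Let $f\colon X\to Y$ be a map of sheaves with $H^1(f(-1))=0$. Then $f(X)$ lies in the subsheaf of $Y$ generated by global sections. In particular, taking $f=\mathrm{id}$, a sheaf $Y$ with $H^1(Y(-1))=0$ is globally generated.*

*Proof.* The graph of $\pi$ in $C\times\mathbb P^1$ is flat over $C$ and has ideal sheaf $\mathcal O(-1)\boxtimes\mathcal O_{\mathbb P^1}(-1)$. So the sequence
$$0\to Y(-1)\boxtimes\mathcal O_{\mathbb P^1}(-1)\to Y\boxtimes\mathcal O_{\mathbb P^1}\to(\mathrm{id},\pi)_*Y\to0$$
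is exact. Pushing forward to $\mathbb P^1$ gives an exact sequence, natural in $Y$,
$$H^0(Y)\otimes\mathcal O_{\mathbb P^1}\xrightarrow{\ \mathrm{ev}\ }\pi_*Y\xrightarrow{\ \delta_Y\ }H^1(Y(-1))\otimes\mathcal O_{\mathbb P^1}(-1).$$
By naturality, $\delta_Y\circ\pi_*f=(H^1(f(-1))\otimes\mathrm{id})\circ\delta_X=0$. Thus $\pi_*f$ lands in the image of $\mathrm{ev}$. Since $\pi$ is affine, the claim follows. ∎

**Proposition 2.** *Let $A$ and $B$ be line bundles of degree at least $6g$. If a map of sheaves $f\colon X\to Y$ satisfies*
$$H^0(f\otimes\omega\otimes A)=0\qquad\text{and}\qquad H^1(f\otimes B^{-1})=0,$$
*then $f$ factors through $\mathcal O^{\oplus r}$ for some $r$.*

*Proof.* Apply Lemma 1 to $f\otimes B^{-1}(1)$. It shows that $f$ lands in a subsheaf $Z\subset Y$ that is a quotient of a sum of copies of $B(-1)$. Since $\deg B(-2)\ge2g$, we have $H^1(Z(-1))=0$. So $Z$ is globally generated, and there is an exact sequence
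$$0\to U\to H^0(Z)\otimes\mathcal O\to Z\to0\tag{2}$$
with $U$ a vector bundle.

By (1) and $H^1(Z(-1))=0$, the map $H^0(Z)\otimes H^0(\mathcal O(1))\to H^0(Z(1))$ is onto. Since $H^1(\mathcal O(1))=0$, sequence (2) gives $H^1(U(1))=0$. Thus $U(2)$ is globally generated by Lemma 1. So is $U\otimes A$, because $\deg A(-2)\ge2g$.

By hypothesis $f$ kills the global sections of $X\otimes\omega\otimes A$. It therefore kills the image of every map $U\otimes A\to X\otimes\omega\otimes A$. In other words,
$$f_*\colon\operatorname{Hom}(U,X\otimes\omega)\to\operatorname{Hom}(U,Z\otimes\omega)$$
is zero. By (F2), its transpose $f^*\colon\operatorname{Ext}^1(Z,U)\to\operatorname{Ext}^1(X,U)$ is zero too. Hence the pullback of (2) to $X$ splits, which means that $f$ lifts to $H^0(Z)\otimes\mathcal O$. ∎

## 3. Proof of the theorem

Now $k$ is arbitrary. Call a morphism $u$ of $\mathbf D^b(\operatorname{coh}C)$ a *ghost* if $\operatorname{Hom}(G[n],u)=0$ for all $n$. Equivalently, $H^n(u\otimes L^i)=0$ for all $n$ and for $i=-1,0,1$. The composite of a ghost with any morphism, on either side, is a ghost.

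**Step 1: the composite $vu$ of two ghosts is zero.**

Hom spaces commute with extension of the ground field, so for this step we may assume that $k$ is algebraically closed.

Let $f$ be a ghost map of sheaves, and note that $\deg(L\otimes\omega^{-1})\ge6g$. Apply Proposition 2 to $f$ with $(A,B)=(L\otimes\omega^{-1},L)$, and to $f\otimes\omega^{-1}$ with $(A,B)=(L,L\otimes\omega^{-1})$. We find that $f$ factors through a sum of copies of $\mathcal O$, and also through a sum of copies of $\omega$.

By (F1) we may pass to matrix components of $u$ and $v$, which are again ghosts. So it suffices to consider
$$X\xrightarrow{\ u\ }Y[a]\xrightarrow{\ v\ }W[a+b],$$
where $X,Y,W$ are sheaves and $a,b\in\{0,1\}$.

* If $a=0$, then $u$ factors through some $\mathcal O^{\oplus r}$. The ghost $v$ kills every map from $\mathcal O$, so $vu=0$.
* If $a=1$ and $b=0$, then $v$ factors through some $\omega^{\oplus r}[1]$. The composite $X\to Y[1]\to\omega^{\oplus r}[1]$ is a ghost, so it is zero by (F2). Hence $vu=0$.
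* If $a=b=1$, then $vu\in\operatorname{Ext}^2(X,W)=0$.

**Step 2: every object $K_0$ lies in $\langle G\rangle_2$.**

For $i=0,1$, complete the evaluation map to a triangle
$$G_i=\bigoplus_n\operatorname{Hom}(G[n],K_i)\otimes_k G[n]\longrightarrow K_i\xrightarrow{\ u_i\ }K_{i+1}\longrightarrow G_i[1].$$
The Hom spaces are finite-dimensional and almost all zero, so $G_i\in\langle G\rangle_1$. Every map $G[n]\to K_i$ factors through $G_i$, so $u_i$ is a ghost. The octahedral axiom gives a triangle
$$G_0[1]\to\operatorname{Cone}(u_1u_0)\to G_1[1]\to G_0[2].$$
By Step 1, $\operatorname{Cone}(u_1u_0)\cong K_2\oplus K_0[1]$. Hence $K_0\in\langle G\rangle_2$.

**Step 3: the dimension is not zero.**

If the skyscraper sheaf at a closed point $x$ lies in $\langle E\rangle_1$, then $x$ is an associated point of a cohomology sheaf of $E$. For a given $E$ there are only finitely many such points, whereas $C$ has infinitely many closed points. ∎

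## 4. Complements

Nothing in this section is needed for the theorem.

**Other smooth curves.** For a smooth projective curve of genus zero, the proof works word for word with $g$ replaced by $1$ in all degree conditions. On a smooth affine curve, every sheaf is the cokernel of a map $\mathcal O^{\oplus a}\to\mathcal O^{\oplus b}$, so by (F1) it is a summand of the cone of that map. Step 3 applies in both cases. Thus we also recover Orlov's statement that the dimension is one for every smooth quasi-projective curve.

**Three line bundles are needed.** The number of line bundles in the theorem cannot be lowered in general. The following argument extends an example in [Or].

**Proposition 3.** *Suppose that $k$ is algebraically closed and $g\ge1$. If $V=L_1\oplus L_2$ is a sum of two line bundles, then $\langle V\rangle_2\ne\mathbf D^b(\operatorname{coh}C)$.*

*Proof.* We may assume that $L_1\not\cong L_2$ and $\deg L_1\le\deg L_2$. Since $\operatorname{Pic}^0(C)$ is infinite, there is a line bundle $M$ of degree $\deg L_1$ that is isomorphic to neither $L_1$ nor $L_2$. Then
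$$\operatorname{Hom}(V,M)=\operatorname{Hom}(M,L_1)=\operatorname{Hom}(L_2,L_1)=0.$$

Suppose that $M$ is a summand of $T$ in a triangle $E\to T\to E'\to E[1]$ with $E,E'\in\langle V\rangle_1$. After adding summands, we may assume that $E$ and $E'$ are sums of shifts of $V$. Taking cohomology sheaves gives an exact sequence
$$V^{\oplus a}\to\mathcal H^0(T)\to V^{\oplus b}\xrightarrow{\ d\ }V^{\oplus c}.$$
The projection $\mathcal H^0(T)\to M$ kills the image of $V^{\oplus a}$, so $M$ is a summand of $\ker d$. Since $\operatorname{Hom}(M,L_1)=0$, this summand lies in $L_2^{\oplus b}$. It is therefore a summand of $\ker d\cap L_2^{\oplus b}$.

Since $\operatorname{Hom}(L_2,L_1)=0$, this last sheaf is the kernel of a constant matrix $L_2^{\oplus b}\to L_2^{\oplus c}$, hence a sum of copies of $L_2$. This contradicts $\operatorname{Hom}(L_2,M)=0$. ∎
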